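\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}_*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{\Gamma}}
\newcommand{\Ju}{J^{\uparrow}}

\title[The monomial CKN inequality for arbitrary exponents]{The monomial Caffarelli-Kohn-Nirenberg inequality for arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Caffarelli-Kohn-Nirenberg inequality with a monomial weight, including the open case in which no exponent vanishes. In that case optimizers stay radial beyond the Felli-Schneider bound, and every optimizer depends only on the radius and on one coordinate of smallest exponent. The symmetry threshold increases strictly with this exponent. It equals the threshold of linear stability only for two equal exponents in the plane; otherwise radial and non-radial optimizers coexist on it. We also compute its leading order in high dimension.
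\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq2$ and $A=(A_1,\dots,A_d)\neq0$ with $A_i\geq0$, and write
\[
x^A:=\prod_i|x_i|^{A_i},\qquad \R^d_*:=\{x: x_i>0\text{ if }A_i>0\},\qquad D:=d+\sum_iA_i .
\]
Cabr\'e and Ros-Oton \cite{CR} showed that the best constant in
\begin{equation}\label{sob}
\Big(\int_{\R^d_*}|f|^{\frac{2D}{D-2}}x^Adx\Big)^{\frac{D-2}{D}}\leq C\int_{\R^d_*}|\nabla f|^2x^Adx\qquad\forall f\in C_c^\infty(\R^d)
\end{equation}
is attained by radial functions, and Nguyen \cite{Ng} found all the optimizers. The inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}, whose weights are radial, behaves differently. Its optimizers may fail to be radial \cite{CW,FS}, and Dolbeault, Esteban and Loss \cite{DEL} proved that this happens exactly when the radial profile is linearly unstable.

Pagliarin \cite{P} combined the two inequalities into
\begin{equation}\label{ckn}
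\Big(\int_{\R^d_*}\frac{|f|^p}{|x|^{bp}}x^Adx\Big)^{2/p}\leq C\int_{\R^d_*}\frac{|\nabla f|^2}{|x|^{2a}}x^Adx\qquad\forall f\in C_c^\infty(\R^d\setminus\{0\}),
\end{equation}
where, throughout,
\begin{equation}\label{par}
0\leq b-a<1,\quad a<\frac{D-2}{2},\quad n:=\frac{D}{1+a-b},\quad p=\frac{2n}{n-2},\quad\alpha:=\frac{D-2-2a}{n-2}.
\end{equation}
The pair $(n,\alpha)$ ranges over $[D,\infty)\times(0,\infty)$. Adapting the $\Gamma$-calculus of \cite{DGZ}, he proved that the optimal constant $C_{opt}$ is the radial one provided that $n>4$, that some $A_i$ vanishes and that $\alpha^2(n-1)\leq D-1$. He left open the case in which all the exponents are positive, which is our main subject.

We mention some related recent work. For $A=0$, the theorem of \cite{DEL} has been extended to $L^q$ norms of the gradient by Fan, Li and Zhang \cite{FLZ}, and revisited through parabolic flows by Bou Dagher and Dolbeault \cite{BD}. There the threshold is again given by linear stability. Lam, Lodha, Lu and Sengupta \cite{LLLS} treat $L^2$ inequalities on orthants, and use the fact that the first angular mode has degree two when all the exponents are positive. We know of no earlier result on the symmetry range of \eqref{ckn} for such weights.

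To state our results, set $\Sp:=\mathbb S^{d-1}\cap\R^d_*$, $\omega_A:=\int_{\Sp}\theta^AdV$ and
\[
m:=\min_iA_i\in\Big[0,\frac{D-2}{2}\Big].
\]
Note that $m=\frac{D-2}{2}$ if and only if $d=2$ and $A_1=A_2$. Among radial functions the best constant and the optimizers are
\begin{gather}
C_{rad}=\frac{4}{\alpha^2n(n-2)Z^{2/n}},\qquad Z=\frac{\omega_A\sqrt\pi}{\alpha}\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}{2})},\notag\\
f(x)=c\,(\delta+|x|^{2\alpha})^{-\frac{n-2}{2}},\qquad c\neq0,\ \delta>0.\label{bubble}
\end{gather}

\begin{theorem}\label{T1}
Assume \eqref{par}. There is a number $\lambda_*=\lambda_*(n,D,m)$ such that
\[
C_{opt}=C_{rad}\quad\Longleftrightarrow\quad\alpha^2(n-1)\leq\lambda_*,
\]
and all the optimizers have the form \eqref{bubble} if $\alpha^2(n-1)<\lambda_*$. Moreover:
\begin{itemize}
\item[(i)] The function $m\mapsto\lambda_*$ is strictly increasing on $[0,\frac{D-2}{2}]$, and
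\begin{equation}\label{bounds}
D-1+2m+\frac{3m}{D-2-m}\leq\lambda_*\leq2D.
\end{equation}
\item[(ii)] If $m=0$ then $\lambda_*=D-1$, and if $m=\frac{D-2}{2}$ then $\lambda_*=2D$. In both cases the optimizers have the form \eqref{bubble} also for $\alpha^2(n-1)=\lambda_*$, unless $m=0$ and $n=D$.
\item[(iii)] If $0<m<\frac{D-2}{2}$ then $\lambda_*<2D$, and for $\alpha^2(n-1)=\lambda_*$ there are both radial and non-radial optimizers.
\end{itemize}
\end{theorem}

The exception in (ii) is \eqref{sob}, for which translations produce further optimizers \cite{Ng}. For $m=0$ the theorem removes the hypothesis $n>4$ of \cite{P}. For $m>0$ it shows that the bound $D-1$ is never the right one. In this case the profile \eqref{bubble} is linearly stable exactly when $\alpha^2(n-1)\leq2D$, so \cite{DEL} suggests that $\lambda_*=2D$. By (ii) and (iii), this is true for two equal exponents in the plane and false for every other weight.

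The second theorem describes the optimizers after symmetry is broken.

\begin{theorem}\label{T2}
Assume \eqref{par}, and that $m>0$ or $n>D$. Then optimizers exist, and $\omega_A^{2/n}C_{opt}$ has the same value for $A$ as for the planar weight with exponents $(m,D-2-m)$. Up to its sign, every non-radial optimizer has the form $F(|x|,x\cdot e)$ with $F$ strictly increasing in the second variable. If $m>0$, then $e=e_j$ for some $j$ with $A_j=m$. If $m=0$, then $e$ is a unit vector in the span of $\{e_j:A_j=0\}$.
\end{theorem}

Finally, we compute the threshold to leading order. For $0\leq\tau\leq\frac12$ and $0\leq\varepsilon\leq1$ define
\[
\mathsf h_\tau(t):=\tau\log\frac\tau t+(1-\tau)\log\frac{1-\tau}{1-t},\qquad
\ell(\tau,\varepsilon):=\inf_{0<t<1,\ t\neq\tau}\ \frac{(t-\tau)^2}{t(1-t)}\,\frac{\varepsilon}{e^{\varepsilon\mathsf h_\tau(t)}-1},
\]
where the last factor is read as $1/\mathsf h_\tau(t)$ if $\varepsilon=0$.

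\begin{theorem}\label{T3}
Let $m>0$, $\tau=\frac{m}{D-2}$ and $\varepsilon=\frac{D-2}{n-2}$. Then $\lambda_*\geq\frac{n-1}{n-2}(D-2)\,\ell(\tau,\varepsilon)$, and
\[
\lambda_*=D\big(\ell(\tau,\varepsilon)+o(1)\big)\quad\text{as }D\to\infty,\text{ uniformly in $m$ and in $n\geq D$.}
\]
\end{theorem}

\begin{remark}
For fixed $D$ and $0<m<\frac{D-2}{2}$ we do not obtain a closed formula for $\lambda_*$. By (iii), it cannot be read from the linearization at \eqref{bubble}. We also do not address the uniqueness of the profile $F$.
\end{remark}

The proof of Theorem \ref{T2} uses the variables $z_i=x_i^2/|x|^2$. Each derivative $\partial_{z_i}-\partial_{z_j}$ of an optimizer solves a linear equation of the same type with shifted exponents, and we compare these equations with each other. Deducing symmetry from the Morse index is an idea found in \cite{PW}, and our comparison resembles the proof of axial symmetry for the Maier--Saupe model \cite{FaS,LZZ}. The lower bound in \eqref{bounds} follows the method of \cite{DEL}, combined with the curvature of Jacobi operators \cite{Ba}.

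Section \ref{s2} contains the functional setting and the curvature estimate. Theorem \ref{T2} is proved in Section \ref{s3}, and Theorems \ref{T1} and \ref{T3} in Section \ref{s4}. Compactness and regularity are proved in the Appendix.

\section{Functional setting, linearized operators and curvature}\label{s2}
\subsection{The cylinder}
Let $k:=\frac{n-2}{2}$ and let $d\mu:=\omega_A^{-1}\theta^AdV$, a probability measure on $\Sp$ with generator $L_\theta$. Unless otherwise indicated, integrals are taken over $\R\times\Sp$ with respect to $ds\,d\mu$. Define
\[
\E(u):=\int u_s^2+\alpha^{-2}|\nabla_\theta u|^2+k^2u^2,\qquad J=J(A,\alpha):=\inf_{u\in H^1\setminus\{0\}}\frac{\E(u)}{\|u\|_p^2},
\]
where $H^1$ is the space of locally Sobolev functions with $\E(u)<\infty$. Functions which are smooth up to the boundary and have bounded support are dense in $H^1$. To see this, cut off in $s$, return to the variable $x$, translate by $\epsilon(1,\dots,1)$ and mollify; the translations converge because the weight is nondecreasing in each variable. The substitution $f(x)=|x|^{-\alpha k}u(\alpha\log|x|,x/|x|)$ gives
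\begin{equation}\label{CJ}
C_{opt}=\alpha^{-2}(\alpha/\omega_A)^{2/n}J^{-1},
\end{equation}
and optimizers correspond to minimizers of $J$. If $u$ is a minimizer, then so is $|u|$, and a multiple of $|u|$ solves
\begin{equation}\label{EL}
-u_{ss}-\alpha^{-2}L_\theta u+k^2u=u^{p-1}.
\end{equation}
By a \emph{solution} we mean a nonzero, nonnegative weak solution in $H^1$. The radial solutions are the translates of $U(s):=(k(k+1))^{k/2}(\cosh s)^{-k}$. The radial infimum is $J_0:=\|U\|_p^{p-2}$, which depends only on $n$. This gives $C_{rad}$ and \eqref{bubble}.

To a solution $u$ we associate
\[
q:=(p-1)u^{p-2},\qquad Q(w):=\E(w)-\int qw^2 .
\]
If $u$ is a minimizer, then $Q\geq0$ on the hyperplane $\{\int u^{p-1}w=0\}$. Hence
\begin{equation}\label{index}
Q\text{ is not negative definite on any two-dimensional subspace of }H^1.
\end{equation}

The problem on the cylinder makes sense for every $n>2$. We call $(A,n)$ \emph{subcritical} if $m>0$ and $n>D-m$. Under \eqref{par} this holds whenever $m>0$.

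\begin{lemma}\label{comp}
Let $(A,n)$ be subcritical and $(A^j,\alpha_j)\to(A,\alpha)$. Let $u_j\geq0$ be even in $s$ and nonincreasing in $|s|$. Suppose that, for the parameters $(A^j,\alpha_j)$, one has $\|u_j\|_p=1$ and the energies $\E_j(u_j)$ are bounded. Then a subsequence converges a.e.\ to some $u\in H^1$ with $\|u\|_p=1$ and $\E(u)\leq\liminf\E_j(u_j)$. If $A^j=A$, it converges in $L^p$.
\end{lemma}

The proof is in the Appendix. Steiner symmetrization in $s$ does not increase $\E$, so $J$ is attained in the subcritical case.

\subsection{The simplex}\label{simplex}
Assume that $(A,n)$ is subcritical, and put
\[
z_i:=\theta_i^2,\qquad\kappa_i:=\frac{A_i+1}{2}>\frac12,\qquad K:=\sum_i\kappa_i=\frac D2,\qquad\beta:=\frac4{\alpha^2}.
\]
Then $z$ lies in the simplex $\Sigma=\{z_i\geq0,\ \sum z_i=1\}$, and $\mu$ becomes the probability measure with density proportional to $\prod z_i^{\kappa_i-1}$. The commuting vector fields $\partial_{ij}:=\partial_{z_i}-\partial_{z_j}$ are tangent to $\Sigma$. We have
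\[
\tfrac14|\nabla_\theta g|^2=\Gamma(g):=\sum_{i<j}z_iz_j(\partial_{ij}g)^2,\qquad
\tfrac14L_\theta=L_\kappa:=\sum_{i,j}z_i(\delta_{ij}-z_j)\partial_{z_i}\partial_{z_j}+\sum_i(\kappa_i-Kz_i)\partial_{z_i}.
\]
If $g$ is locally Sobolev, $g\in L^2(\mu)$, $\partial_{ij}g\in L^2(z_iz_j\mu)$ and $\varphi\in C^\infty(\Sigma)$, then
\begin{equation}\label{ipp}
\int_\Sigma z_iz_j\,\varphi\,\partial_{ij}g\,d\mu=-\int_\Sigma g\,\big(z_iz_j\partial_{ij}\varphi+(\kappa_iz_j-\kappa_jz_i)\varphi\big)d\mu .
\end{equation}
Indeed, on almost every segment parallel to $e_i-e_j$ the function $g\varphi z_i^{\kappa_i}z_j^{\kappa_j}$ has an integrable derivative. Its limits at the endpoints vanish because $gz_i^{\kappa_i-1}z_j^{\kappa_j-1}$ is integrable.

The operator $-L_\kappa$ is symmetric and is triangular on polynomials, with eigenvalues $l(l-1+K)$, $l\geq0$. So the spectral gap of $-L_\theta$ is $4K=2D$. For a multi-index $\nu$ with $|\nu|=2l$, define
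\[
c_\nu:=l(l-1+K),\qquad H_\nu:=-\partial_s^2-\beta L_{\kappa+\nu}+k^2+\beta c_\nu ,
\]
where $L_{\kappa+\nu}$ is formed with $K+2l$ in place of $K$. Equation \eqref{EL} reads $H_0u=u^{p-1}$. Differentiating the coefficients gives $\partial_{ij}L_\kappa=(L_{\kappa+e_i+e_j}-K)\partial_{ij}$, and therefore
\begin{equation}\label{comm}
\partial_{ij}H_\nu=H_{\nu+e_i+e_j}\partial_{ij}.
\end{equation}
The next result, also proved in the Appendix, justifies our integrations by parts.

\begin{proposition}\label{reg}
Every solution belongs to $C^\infty(\R\times\Sigma)$ and satisfies $ce^{-k|s|}\leq u\leq Ce^{-k|s|}$ with $c>0$. All its derivatives in $(s,z)$ are $O(e^{-k|s|})$. Its derivatives of positive order in $z$ alone are $O(e^{-\gamma|s|})$ for every $\gamma<\min\{\sqrt{k^2+\beta K},\,k+2\}$.
\end{proposition}

In particular minimizers do not change sign. Fix a solution $u$. Let $\mathcal G$ be the class of functions which are Lipschitz in $(s,\theta)$ and decay exponentially together with their gradient. The quadratic form of $H_\nu-q$ is
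\[
Q_\nu(g):=\int z^\nu\big(g_s^2+\beta\Gamma(g)+(k^2+\beta c_\nu-q)g^2\big),\qquad g\in\mathcal G .
\]
One computes $L_\kappa z^{\nu/2}=(V_\nu-c_\nu)z^{\nu/2}$, where $V_\nu:=\sum_i\frac{\nu_i}{2}(\frac{\nu_i}{2}+\kappa_i-1)z_i^{-1}$. Expanding $\Gamma(z^{\nu/2}g)$ and applying \eqref{ipp} to $g^2$ and $\partial_{ij}z^\nu$, we obtain
\begin{equation}\label{gs}
Q_\nu(g)=Q(z^{\nu/2}g)+\beta\int V_\nu z^\nu g^2 .
\end{equation}
Since $\kappa_i>\frac12$, the potential $V_\nu$ is strictly increasing in each $\nu_i\in\{0,1,2,\dots\}$.

In what follows, strict inequalities between functions refer to the interior of $\R\times\Sigma$. By \eqref{comm}, the function $v_{ij}:=\partial_{ij}u$ solves
\begin{equation}\label{lin}
(H_{e_i+e_j}-q)v_{ij}=0 .
\end{equation}
By the strong maximum principle, $v_{ij}\geq0$ implies that $v_{ij}>0$ or $v_{ij}\equiv0$.

\begin{lemma}\label{sign}
If $v_{ij}>0$, then $Q_{e_i+e_j}\geq0$ on $\mathcal G$. If moreover $v_{i'j'}>0$, then $\partial_{i'j'}v_{ij}>0$.
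\end{lemma}
\begin{proof}
Let $\nu=e_i+e_j$ and $v=v_{ij}$. Test \eqref{lin} with $g^2/(v+\epsilon)$, use the pointwise inequality $\nabla v\cdot\nabla\frac{g^2}{v+\epsilon}\leq|\nabla g|^2$ for the metric of $\E$, and let $\epsilon\to0$. This gives $Q_\nu(g)\geq0$.

Let $\nu'=\nu+e_{i'}+e_{j'}$. By \eqref{gs}, for $g\not\equiv0$,
\[
Q_{\nu'}(g)=Q_\nu\big(z^{(\nu'-\nu)/2}g\big)+\beta\int(V_{\nu'}-V_\nu)z^{\nu'}g^2>0 .
\]
By \eqref{comm}, the function $h=\partial_{i'j'}v$ solves
\[
(H_{\nu'}-q)h=(p-1)(p-2)u^{p-3}v_{ij}v_{i'j'}>0 .
\]
Testing with the negative part $h^-$ gives $Q_{\nu'}(h^-)\leq0$, so $h\geq0$. At an interior zero of $h$ the left hand side of the equation would be nonpositive. Hence $h>0$.
\end{proof}

\subsection{Curvature of the quarter circle}
Let $d=2$ and $0<A_1\leq A_2$, and write $\theta=(\cos\phi,\sin\phi)$.

\begin{proposition}\label{rigid}
If $n>A_2+2$ and
\begin{equation}\label{l0}
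\alpha^2(n-1)\leq\frac{(A_2+1)(A_2+3A_1)}{A_2}=D-1+2A_1+\frac{3A_1}{A_2},
\end{equation}
then every solution is a translate of $U$. In particular $J=J_0$.
\end{proposition}
\begin{proof}
We adapt \cite[Section 5]{DEL}. Let $\sL:=\alpha^{-2}L_\theta$, with carr\'e du champ $\sG$ and iterated carr\'e du champ $\sG_2$. Put $M:=A_2+1$ and $N:=n-1$, so that $N>M>1$.

\emph{Step 1: an angular inequality.} We have $L_\theta=\partial_\phi^2-V'\partial_\phi$ with $V=-A_1\log\cos\phi-A_2\log\sin\phi$, and
\[
V''-\frac{(V')^2}{A_2}=A_2+3A_1+A_1\Big(1-\frac{A_1}{A_2}\Big)\tan^2\phi\geq A_2+3A_1 .
\]
Moreover $(h'')^2+(V'h')^2/A_2\geq(L_\theta h)^2/M$. Hence \eqref{l0} implies
\begin{equation}\label{CD}
\sG_2(h)\geq\frac{N(M-1)}{M}\sG(h)+\frac1M(\sL h)^2 .
\end{equation}
Let $h\in C^\infty(\Sigma)$ be positive. Let $I_1,\dots,I_6$ be the integrals against $h^{-N}d\mu$ of
\[
\sG_2(h),\qquad(\sL h)^2,\qquad\sG(h),\qquad\frac{\sG(h)\sL h}{h},\qquad\frac{\sG(h,\sG(h))}{2h},\qquad\frac{\sG(h)^2}{h^2}.
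\]
Integration by parts gives $I_1=I_2+N(I_5-I_4)$ and $I_4+2I_5=(N+1)I_6$. Apply \eqref{CD} to $\Psi(h)$, where $\Psi'(h)=h^{-\xi}$, divide by $\Psi'(h)^2$ and integrate:
\[
I_1-2\xi I_5+\xi^2I_6\geq\frac{N(M-1)}{M}I_3+\frac1M\big(I_2-2\xi I_4+\xi^2I_6\big).
\]
Eliminate $I_2$, multiply by $\frac{M(N-1)}{N(M-1)}$ and choose $\xi=\frac{3N(N-M)}{2(M+2)(N-1)}$. The result is
\begin{equation}\label{ang}
\begin{split}
I_1-\frac{I_2}{N}-(N-1)I_3&\geq\frac{N-M}{M+2}(I_4+2I_5)-\frac{N-1}{N}\xi^2I_6\\
&=\frac{N-M}{M+2}\Big(N+1-\frac{9N(N-M)}{4(M+2)(N-1)}\Big)I_6 .
\end{split}
\end{equation}
The coefficient of $I_6$ is positive, since the last fraction is less than $3N/4$.

\emph{Step 2: the pressure.} Let $r=e^s$, $P:=ru^{-1/k}$ and $\mathcal L:=\partial_r^2+\frac{n-1}{r}\partial_r+r^{-2}\sL$, with carr\'e du champ $|\nabla P|^2=P_r^2+r^{-2}\sG(P)$. In terms of $W:=\mathcal LP$, equation \eqref{EL} becomes $PW=\frac1k+\frac n2|\nabla P|^2$. Applying $\mathcal L$ we find
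\[
P\mathcal LW-(n-2)\nabla P\cdot\nabla W=n\mathcal K,\qquad\mathcal K:=\tfrac12\mathcal L|\nabla P|^2-\nabla P\cdot\nabla W-\tfrac1nW^2 .
\]
Multiply by $r^nP^{1-n}$, note that $r^{n-2}P^{2-n}=u^2$, and integrate in $\mu$:
\begin{equation}\label{flux}
\frac{d}{ds}\int_\Sigma u^2W_s\,d\mu=nr^n\int_\Sigma\mathcal KP^{1-n}d\mu .
\end{equation}
Expanding $\mathcal K$ as in \cite{DEL} gives
\[
\mathcal K=\frac{N}{n}\Big(P_{rr}-\frac{P_r}{r}-\frac{\sL P}{Nr^2}\Big)^2+\frac2{r^2}\sG\Big(P_r-\frac Pr\Big)+\frac1{r^4}\Big(\sG_2(P)-\frac{(\sL P)^2}{N}-(N-1)\sG(P)\Big).
\]
By \eqref{ang}, the right hand side of \eqref{flux} is nonnegative, and vanishes only if $u(s,\cdot)$ is constant.

\emph{Step 3: the ends of the cylinder.} Test \eqref{flux} with a cutoff $\eta(s)$ equal to $1$ on $[-R,R]$, supported in $[-R-1,R+1]$ and with bounded derivatives. The left hand side gives $\int W(u^2\eta')_s$. As $|u_s|\leq Cu$, it suffices to show that
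\[
u^2W=\frac{u^2}{kP}+\frac{nP}{2k^2r^2}\big((u_s-ku)^2+\sG(u)\big)\longrightarrow0\qquad\text{as }|s|\to\infty .
\]
As $s\to+\infty$, $P$ is comparable to $r^2$ and this follows from Proposition \ref{reg}. As $s\to-\infty$, $P$ is comparable to $1$. The right hand side of \eqref{l0} is at most $2D$, so $k^2+\beta K\geq k^2+n-1=(k+1)^2$. Fix $\gamma\in(1,k+1)$. By Proposition \ref{reg}, $\sG(u)=O(e^{2\gamma s})$ and
\[
(\partial_s+k)(u_s-ku)=-\sL u-u^{p-1}=O(e^{\gamma s}).
\]
Integrating from $-\infty$ gives $u_s-ku=O(e^{\gamma s})$. Thus $u^2W=O(u^2+e^{2(\gamma-1)s})\to0$, and $u$ is radial.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s3}
We assume $m>0$ in the first two subsections.

\subsection{Reduction to one coordinate}
\begin{proposition}\label{one}
A non-radial positive minimizer depends only on $s$ and on one variable $z_j$, in which it is strictly increasing.
\end{proposition}
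\begin{proof}
Normalize $u$ so that it solves \eqref{EL}, and let $\nu=e_i+e_j$. Testing \eqref{lin} with $v_{ij}^\pm$ gives $Q_\nu(v_{ij}^\pm)=0$. If $v_{ij}$ changed sign, \eqref{gs} would give $Q(z^{\nu/2}v_{ij}^\pm)<0$ for both signs. These two functions are $Q$-orthogonal, which contradicts \eqref{index}. So each $v_{ij}$ is positive, negative or identically zero.

Since $v_{ij}+v_{jl}=v_{il}$, we can relabel the variables so that $v_{ij}\geq0$ for $i<j$. Then $v_{1d}>0$, because $u$ is not radial. It remains to show that $v_{2d}\equiv0$ when $d\geq3$, since this forces $v_{ij}\equiv0$ for all $i,j\geq2$.

Suppose that $v_{2d}>0$, and set $g:=v_{1d}$. By Lemma \ref{sign}, $h:=\partial_{2d}g>0$. Since $H_{e_1+e_2}-H_{e_1+e_d}=-\beta\partial_{2d}$, equation \eqref{lin} gives
\begin{equation}\label{key}
(H_{e_1+e_2}-q)g=-\beta h<0 .
\end{equation}
Hence $Q_{e_1+e_2}(g)<0$. By Lemma \ref{sign} this excludes $v_{12}>0$, so $v_{12}\equiv0$. Consequently $\partial_{12}$ annihilates $u$, $g$ and $h$.

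Let $Y:=\kappa_2z_1-\kappa_1z_2$. We have $L_\kappa Y=-KY$, and $\partial_{12}g=0$ gives
\[
2\Gamma(Y,g)=Y\Big(\partial_{z_1}+\partial_{z_2}-2\sum_iz_i\partial_{z_i}\Big)g=Y(L_{\kappa+e_1+e_2}-L_\kappa)g .
\]
Together with \eqref{key} this yields $(H_0-q)(Yg)=-\beta Yh$. Therefore
\[
Q(Yg)=-\beta\int Y^2gh<0,\qquad Q(Yg,u)=-\beta\int Yhu=0,
\]
where the last equality is \eqref{ipp} for $hu$ and $\varphi=1$. Since also $Q(u)=(2-p)\int u^p<0$, we have contradicted \eqref{index}.
\end{proof}

\subsection{Selection of the smallest exponent}
Fix $n\geq D$ and $\alpha$. For $y\in(\frac12,K-\frac12)$ let $\rho_y(t)$ be the probability density on $(0,1)$ proportional to $t^{y-1}(1-t)^{K-y-1}$, and put $\sigma:=t(1-t)$. The law of $z_j$ under $\mu$ is $\rho_{\kappa_j}$, and $\Gamma(u)=\sigma u_t^2$ if $u=u(s,t)$ with $t=z_j$. Thus such functions give the planar problem with $\kappa=(y,K-y)$ for $y=\kappa_j$, which is subcritical.

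Let $\Ju(y)\leq J_0$ be the infimum of $\E(u)/\|u\|_p^2$ in this planar problem over the cone of nonnegative functions which are nondecreasing in $t$. Proposition \ref{one} gives
\begin{equation}\label{minj}
J(A,\alpha)=\min_j\Ju(\kappa_j).
\end{equation}

\begin{lemma}\label{cone}
The infimum $\Ju(y)$ is attained and is lower semicontinuous in $y$. Every minimizer is a multiple of a solution. A non-radial minimizer satisfies $u_t>0$ and $u_{tt}>0$.
\end{lemma}
\begin{proof}
Steiner symmetrization in $s$ preserves the cone, so the first sentence follows from Lemma \ref{comp}. For the second we use the invariance of the cone, as in \cite{BNW}. Let $u$ be a minimizer with $\|u\|_p=1$, and let $w:=H_0^{-1}u^{p-1}\in H^1$. By truncation and Bernstein approximation in $t$, the function $u^{p-1}$ is a limit in $L^{p/(p-1)}$ of bounded functions $F$ in the cone which are polynomials in $t$ and have bounded support. For these, $\partial_tH_0^{-1}F=H_{e_1+e_2}^{-1}\partial_tF\geq0$ by \eqref{res} below. Hence $w$ belongs to the cone, and
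\[
\E(w)=\int u^{p-1}w\leq\|w\|_p\leq\big(\E(w)/\Ju\big)^{1/2}.
\]
So $\E(w)\E(u)\leq1=\E(w,u)^2$. This is the equality case of the Cauchy--Schwarz inequality, and $w$ is proportional to $u$. The last sentence follows from \eqref{lin} and Lemma \ref{sign}.
\end{proof}

\begin{proposition}\label{mono}
If $\frac12<y_0<y_1<K-\frac12$, then $\Ju(y_0)\leq\Ju(y_1)$. The inequality is strict if $\Ju(y_1)$ has a non-radial minimizer.
\end{proposition}
\begin{proof}
Let $u$ be a non-radial minimizer for some $y$, normalized to solve \eqref{EL}. We claim that, with $u$ kept fixed, the quotient $\E(u)/\|u\|_p^2$ has a positive derivative with respect to $y$.

The claim implies the proposition. Indeed, if $\Ju(y_1)$ has only radial minimizers, then $\Ju(y_1)=J_0\geq\Ju(y_0)$. Otherwise the claim shows that $\min_{[y_0,y_1]}\Ju<\Ju(y_1)\leq J_0$. At a point where this minimum is attained the minimizers are non-radial, so by the claim that point is $y_0$.

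To prove the claim, write $\rho=\rho_y$ and $\partial_y\rho=\psi\rho$, where $\psi=\log\frac{t}{1-t}+\text{const}$ is increasing and has mean zero. Then $\chi(t):=\int_t^1\psi\rho$ is positive in $(0,1)$ and vanishes at the endpoints. Define
\[
E(t):=\int_\R\Big(\frac{u_s^2+\beta\sigma u_t^2+k^2u^2}{2}-\frac{u^p}{p}\Big)ds,\qquad G(t):=\int_\R u_t^2\,ds,\qquad\zeta:=y-\frac12-(K-1)t .
\]
By Lemma \ref{cone}, $G$ is strictly increasing. Since $\E(u)=\int u^p$, the derivative in the claim is a positive multiple of $\mathcal D:=\int_0^1E\psi\rho\,dt$. Equation \eqref{EL} gives $E'=\beta(\sigma G'+(\zeta+\sigma')G)$, so two integrations by parts yield
\[
\mathcal D=\int_0^1E'\chi\,dt=\beta\int_0^1G\,(\sigma\psi\rho+\zeta\chi)\,dt .
\]
The first two moments of $\rho$ are $\frac yK$ and $\frac{y(y+1)}{K(K+1)}$. Hence
\[
\int_0^1(\sigma\psi\rho+\zeta\chi)\,dt=\Big(y+\frac12\Big)\partial_y\frac yK-\frac{K+1}{2}\,\partial_y\frac{y(y+1)}{K(K+1)}=0 .
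\]
Set $X:=\chi/(\sqrt\sigma\rho)$. As $(\log(\sqrt\sigma\rho))'=\zeta/\sigma$, we have
\begin{equation}\label{X}
\sigma X'+\zeta X=-\sqrt\sigma\,\psi,\qquad\text{that is,}\qquad\sigma\psi\rho+\zeta\chi=-\sigma^{3/2}\rho X' .
\end{equation}
Consequently, for every $t_0$,
\begin{equation}\label{Dfin}
\mathcal D=-\beta\int_0^1\big(G-G(t_0)\big)\sigma^{3/2}\rho X'\,dt .
\end{equation}

It remains to show that $X'$ changes sign only once. We have $X>0$ and $X=O(\sqrt\sigma\,|\log\sigma|)$. So $X'$ takes positive values arbitrarily close to $0$ and negative values arbitrarily close to $1$. Differentiating \eqref{X} twice, and using $\psi'=1/\sigma$ and $(\sqrt\sigma)''=-\frac14\sigma^{-3/2}$, we get
\[
\sigma(X')''+(2\sigma'+\zeta)(X')'-2KX'=\tfrac14\sigma^{-3/2}\psi .
\]
Thus $\psi>0$ at any negative local minimum of $X'$, and $\psi<0$ at any positive local maximum. If $X'(t_1)<0<X'(t_2)$ for some $t_1<t_2$, then $X'$ has a negative local minimum followed by a positive local maximum. This is impossible because $\psi$ is increasing. Hence there is $t_0$ with $X'\geq0$ on $(0,t_0)$ and $X'\leq0$ on $(t_0,1)$, and \eqref{Dfin} gives $\mathcal D>0$.
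\end{proof}

By \eqref{minj} and Proposition \ref{mono},
\begin{equation}\label{red}
J(A,\alpha)=\Ju\Big(\frac{m+1}{2}\Big)=J\big((m,D-2-m),\alpha\big).
\end{equation}
A non-radial minimizer which increases in $z_j$ is a minimizer for $\Ju(\kappa_j)$, so the strict inequality in Proposition \ref{mono} forces $A_j=m$. In view of \eqref{CJ}, this proves Theorem \ref{T2} for $m>0$.

\subsection{The case $m=0$}\label{m0}
Let $m=0$ and $n>D$. Let $\mu_D$ be the probability measure on $(0,\pi)$ proportional to $\sin^{D-2}\vartheta\,d\vartheta$. We use the weighted L\'evy--Gromov theorem in the form given in \cite{Mi}. It states that a probability measure with smooth positive density on a compact, smooth, geodesically convex domain, satisfying $CD(D-2,D-1)$, has an isoperimetric profile at least as large as that of $\mu_D$.

The weighted sphere $\Sp$ satisfies $CD(D-2,D-1)$ by \cite[Section 4.2]{P}, and it is exhausted by the smooth convex domains $\{\theta^A\geq\epsilon\}$. (For $d=2$ it is the model itself.) By the coarea formula and approximation, the nonincreasing rearrangement $g^*$ on $((0,\pi),\mu_D)$ of any $g\in H^1(\Sp,\mu)$ satisfies
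\begin{equation}\label{PS}
\int_0^\pi|(g^*)'|^j\,d\mu_D\leq\int_{\Sp}|\nabla_\theta g|^j\,d\mu,\qquad j=1,2 .
\end{equation}
Rearrange $u(s,\cdot)$ for each $s$. This does not increase $\int u_s^2$, since rearrangement is a contraction in $L^2$. Conversely, if $e$ is a unit vector in the span of $\{e_j:A_j=0\}$, then $\arccos(\theta\cdot e)$ has law $\mu_D$ and gradient of length one. Hence $J(A,\alpha)$ equals the infimum in the model. The substitution $\vartheta=2\phi$ then gives
\begin{equation}\label{model}
J(A,\alpha)=J\big((D-2,D-2),2\alpha\big),
\end{equation}
with the same $n$. The problem on the right is subcritical because $n>D$. So minimizers exist, and $J$ depends on $A$ only through $D$.

Let $u\geq0$ be a non-radial minimizer. Then $u^*$ is a non-radial minimizer in the model. It is smooth and positive by Proposition \ref{reg}, and $u^*_\vartheta<0$ by \eqref{lin}. Write $u(s,\theta)=u^*(s,\Theta(s,\theta))$, so that $\Theta(s,\cdot)$ has law $\mu_D$. For almost every $s$, equality holds in \eqref{PS} for $g=u(s,\cdot)$ and $j=2$. By additivity it also holds for all truncations of $g$. It follows that $\int_{\{\Theta\in I\}}|\nabla_\theta\Theta|^2d\mu=\mu_D(I)$ for every compact interval $I\subset(0,\pi)$. On the other hand, \eqref{PS} with $j=1$ gives $\int_{\{\Theta\in I\}}|\nabla_\theta\Theta|\,d\mu\geq\mu_D(I)$. So $|\nabla_\theta\Theta|=1$ a.e.

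Thus $\Theta(s,\cdot)$ is $1$-Lipschitz on $\overline{\Sp}$ with range $[0,\pi]$. Its extreme values are taken at antipodal points $\pm e(s)$, which must lie in the span of $\{e_j:A_j=0\}$, and $\Theta$ is the distance from $e(s)$. So $u=\Phi(s,\theta\cdot e(s))$ with $\Phi$ smooth and $\partial_2\Phi>0$. The projection of $\int u\,\theta\,d\mu$ on that span is a smooth positive multiple of $e(s)$, so $e\in H^1_{loc}$. The reflection across $e'(s)^\perp$ preserves $\mu$ and $\theta\cdot e(s)$, whence
\[
\int u_s^2=\int(\partial_1\Phi)^2+\int(\partial_2\Phi)^2(\theta\cdot e')^2 .
\]
Since $u$ and $u^*$ have the same energy, $e'=0$. This completes the proof of Theorem \ref{T2}.

\section{Proofs of Theorems \ref{T1} and \ref{T3}}\label{s4}
\subsection{Proof of Theorem \ref{T1}}
Fix $n$. As in \cite{DELT}, the threshold exists by monotonicity. Indeed $J\leq J_0$ is nonincreasing and upper semicontinuous in $\alpha$. So $J=J_0$ exactly when
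\[
\alpha^2(n-1)\leq\lambda_*:=\sup\{\alpha^2(n-1):J(A,\alpha)=J_0\},
\]
and the bounds below show that $0<\lambda_*<\infty$. Write $\lambda_*=\alpha_*^2(n-1)$. If $u$ is a minimizer for some $\alpha<\alpha_*$, its energy for $\alpha_*$ is at least $J_0\|u\|_p^2$, which is its energy for $\alpha$. Hence $\nabla_\theta u=0$.

\emph{Lower bounds.} If $m>0$, then $\lambda_*$ depends only on $(n,D,m)$ by \eqref{red}. Proposition \ref{rigid} with exponents $(m,D-2-m)$ gives the lower bound in \eqref{bounds}. For $m=\frac{D-2}{2}$ this bound equals $2D$, and the same proposition shows that minimizers are radial when $\alpha^2(n-1)=2D$.

If $m=0$ and $n>D$, apply Proposition \ref{rigid} to the right hand side of \eqref{model}. Condition \eqref{l0} reads $4\alpha^2(n-1)\leq4(D-1)$. In this range $J=J_0$ and the rearrangement of any minimizer is radial, so the minimizer is radial too. If $m=0$ and $n=D$, then $\alpha=1$ is the case \eqref{sob}, and $\lambda_*\geq D-1$ by \cite{CR}.

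\emph{Upper bounds.} Let $Q_U$ be the form $Q$ associated with $U$. The operator $-\partial_s^2+k^2-(p-1)U^{p-2}$ has ground state $(\cosh s)^{-k-1}$ and lowest eigenvalue $-(n-1)$. Let $Y$ be a bounded eigenfunction of $-L_\theta$ with eigenvalue $\lambda_1>0$, and set $w=(\cosh s)^{-k-1}Y$. Since $|w|\leq CU$ and $\int Yd\mu=0$,
\begin{multline}\label{taylor}
\E(U+\epsilon w)-J_0\|U+\epsilon w\|_p^2\\
=\epsilon^2\Big(\frac{\lambda_1}{\alpha^2}-(n-1)\Big)\int w^2-\epsilon^3\frac{(p-1)(p-2)}{3}\int U^{p-3}w^3+O(\epsilon^4).
\end{multline}
Hence $\lambda_*\leq\lambda_1$. Choose $j$ with $A_j=m$. If $m=0$, take $Y=\theta_j$, for which $\lambda_1=D-1$. If $m>0$, take $Y=z_j-\kappa_j/K$, for which $\lambda_1=2D$. This proves \eqref{bounds} and (ii).

\emph{Proof of \textup{(iii)}.} Let $0<m<\frac{D-2}{2}$, so that $2\kappa_j<K$. Then
\[
\int Y^3d\mu=\frac{2\kappa_j(K-\kappa_j)(K-2\kappa_j)}{K^3(K+1)(K+2)}>0 .
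\]
By \eqref{taylor}, $J<J_0$ when $\alpha^2(n-1)=2D$. Hence $\lambda_*<2D$.

Take $\alpha_i\downarrow\alpha_*$ and Steiner symmetric minimizers $u_i$ solving \eqref{EL}. They are non-radial, since $J(A,\alpha_i)<J_0$. By Lemma \ref{comp}, a subsequence converges in $L^p$ to a minimizer for $\alpha_*$, and $J(A,\alpha_i)\to J_0$. Suppose that the limit is radial, so that it equals $U$. Put $\bar u_i:=\int u_i\,d\mu$ and $w_i:=u_i-\bar u_i\neq0$. Testing \eqref{EL} with $w_i$ gives
\[
\E_i(w_i)=\int(u_i^{p-1}-\bar u_i^{p-1})w_i=\int q_iw_i^2,\qquad q_i:=(p-1)\int_0^1(\bar u_i+\tau w_i)^{p-2}d\tau .
\]
Now $q_i\to(p-1)U^{p-2}$ in $L^{p/(p-2)}$. By the H\"older and Sobolev inequalities, $Q_U(w_i)=o(\E_i(w_i))$, where $Q_U$ is taken with parameter $\alpha_i$. On the other hand $w_i$ has zero angular mean, so
\[
Q_U(w_i)\geq\Big(\frac{2D}{\alpha_i^2}-(n-1)\Big)\|w_i\|_2^2,\qquad Q_U(w_i)\geq\E_i(w_i)-C\|w_i\|_2^2 .
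\]
As $\lambda_*<2D$, these two bounds give $Q_U(w_i)\geq c\,\E_i(w_i)$ for large $i$, a contradiction. So the limit is a non-radial minimizer, while $U$ is a radial one.

\emph{Strict monotonicity.} Let $m_0<m_1$. If $m_0=0$ or $m_1=\frac{D-2}{2}$, the conclusion follows from \eqref{bounds}, (ii) and (iii). Otherwise choose $\alpha$ with $\alpha^2(n-1)=\lambda_*(n,D,m_1)$. By (iii) and Theorem \ref{T2}, $\Ju(\frac{m_1+1}{2})=J_0$ has a non-radial minimizer. Proposition \ref{mono} gives $\Ju(\frac{m_0+1}{2})<J_0$, that is, $\lambda_*(n,D,m_0)<\alpha^2(n-1)$. \qed

\subsection{Proof of Theorem \ref{T3}}
By \eqref{red} we may take $d=2$ and $A=(m,D-2-m)$. In the variable $\phi\in(0,\frac\pi2)$, with $t=\cos^2\phi$, the density of $\mu$ is $\rho_0e^{-V}$, where
\[
V=\frac{D-2}{2}\,\mathsf h_\tau(t),\qquad(V')^2=(D-2)^2\frac{(t-\tau)^2}{t(1-t)} .
\]
The function $V$ is convex in $\phi$ and has minimum $0$.

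\emph{Lower bound.} Consider the probability density $\rho_1e^{-V_1}$ on $(-\frac\pi2,\frac\pi2)$, with $V_1=-(n-2)\log\cos$. It satisfies $|V_1'|=F(V_1)$, where $F(\eta):=(n-2)(e^{2\eta/(n-2)}-1)^{1/2}$. The definition of $\ell$ says that
\[
|V'|\geq cF(V),\qquad c^2:=\varepsilon\,\ell(\tau,\varepsilon).
\]
Let $\mathcal I(v)$ be the value of $\rho_1e^{-V_1}$ at the point with tail mass $v$. The function $\mathcal I$ is concave, symmetric about $\frac12$, and vanishes at $0$. Fix $\phi$, and let $v$ be the $\mu$-mass of the tail beyond $\phi$, on the side away from the minimum of $V$. Let $v_1\leq\frac12$ be the mass of one tail of $\rho_1e^{-V_1}$ beyond the level $V_1=V(\phi)$. Using the potentials as variables of integration,
\[
v\leq\frac{\rho_0}{c}\int_{V(\phi)}^\infty\frac{e^{-\eta}}{F(\eta)}d\eta=Bv_1,\qquad B:=\frac{\rho_0}{c\rho_1}.
\]
Adding the two tails at the minimum of $V$ shows that $B\geq1$. By monotonicity if $v\leq v_1$, and by concavity otherwise,
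\[
\mathcal I(v)\leq B\,\mathcal I(v_1)=c^{-1}\rho_0e^{-V(\phi)} .
\]
This means that the increasing map $T$ which pushes $\rho_1e^{-V_1}$ forward to $\mu$ satisfies $T'\leq1/c$.

The sharp inequality \eqref{sob} for the exponents $(0,n-2)$ states that $J=J_0$ for the density $\rho_1e^{-V_1}$ and $\alpha=1$. Applying it to $u(s,T(\cdot))$ gives $J(A,c)=J_0$. Hence $\lambda_*\geq(n-1)c^2$, which is the stated bound.

\emph{Upper bound.} It suffices to consider sequences along which $D\to\infty$ and $(\tau,\varepsilon)\to(\tau_0,\varepsilon_0)$. Fix a compact interval $I\subset(0,\frac\pi2)$ on which $t\neq\tau_0$, and a smooth $\eta$ supported in $I$ with $\int\eta^2d\phi=1$. The function $g:=\eta\,(\rho_0e^{-V})^{-1/2}$ has $\|g\|_{L^2(\mu)}=1$ and
\[
4\int(g')^2d\mu=\int(2\eta'+V'\eta)^2d\phi\leq\sup_I(V')^2+O(D).
\]
By convexity of $V$, the tail beyond any point $\phi$ has mass at most $e^{-V(\phi)}$. So H\"older's inequality gives $\|g\|^2_{L^p(\mu)}\geq\mu(I)^{-2/n}\geq\exp(\frac2n\inf_IV)$.

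Test $J(A,\alpha_*)=J_0$ with $w(s)g(\phi)$ and minimize in $w$. By scaling, $\inf_w\int((w')^2+\Lambda w^2)/\|w\|_p^2$ is proportional to $\Lambda^{(n-1)/n}$. Hence
\[
1+\frac{\sup_I(V')^2+O(D)}{\alpha_*^2(n-2)^2}\geq\exp\Big(\frac{2}{n-1}\inf_IV\Big).
\]
With $\varepsilon':=\frac{D-2}{n-1}\to\varepsilon_0$, this reads
\[
\frac{\lambda_*}{D-2}\leq\Big(\frac{n-1}{n-2}\Big)^2\Big(\sup_I\frac{(t-\tau)^2}{t(1-t)}+O(D^{-1})\Big)\frac{\varepsilon'}{e^{\varepsilon'\inf_I\mathsf h_\tau}-1}.
\]
Letting $D\to\infty$ and then shrinking $I$ to a point, we obtain $\limsup\lambda_*/D\leq\ell(\tau_0,\varepsilon_0)$.

It remains to check that $\ell$ is lower semicontinuous. Call $\mathcal R(t)$ the function in its definition. We have
\[
\frac{\varepsilon}{e^{\varepsilon\mathsf h_\tau}-1}\geq\frac1{e^{\mathsf h_\tau}-1},\qquad e^{\mathsf h_\tau}\leq1+\frac{(t-\tau)^2}{t(1-t)},\qquad e^{\mathsf h_\tau}\leq t^{-\tau}(1-t)^{\tau-1},
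\]
the second inequality being Jensen's. The first two give $\ell\geq1$, while letting $t\to0$ gives $\ell(0,\varepsilon)\leq1$. This settles the case $\tau_0=0$. For $\tau_0>0$, $\mathcal R$ is jointly continuous once we set $\mathcal R(\tau)=2$. By the first and third inequalities it tends to infinity as $t\to0,1$, locally uniformly in $(\tau,\varepsilon)$. So $\ell$ is continuous there. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{comp}}
Cover $\Sp$ by the sets $\{\theta_j>1/(2\sqrt d)\}$. On the $j$-th set the factor $\theta_j^{A_j}$ is bounded above and below. We can therefore apply \eqref{sob} with $A_j$ replaced by $0$, in monomial dimension $D-A_j\in(2,D-m]$. For the slabs $S_l=(l,l+1)\times\Sp$ and $S_l'=(l-1,l+2)\times\Sp$, a partition of unity gives
\begin{equation}\label{slab}
\|u\|_{L^r(S_l)}\leq C\|u\|_{H^1(S_l')},\qquad2\leq r\leq r_*:=\frac{2(D-m)}{D-m-2}.
\end{equation}
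The constant is locally bounded in $A$, because the constant of \eqref{sob} found in \cite{CR} is continuous in $A$. Summing over $l$, we get $\|u\|_r^2\leq C\E(u)$ in the same range. Subcriticality means that $p<r_*$.

By Rellich's theorem in the interior, a subsequence of $u_j$ converges a.e.\ and weakly in $H^1_{loc}$, and the energy is lower semicontinuous. The uniform $L^r$ bound for some $r>p$ makes $u_j^p$ uniformly integrable on bounded slabs. Finally, monotonicity in $|s|$ gives $\int_{S_l}u_j^p\leq C/|l|$, and so by \eqref{slab}
\[
\int_{|s|>R}u_j^p\leq C\sup_{|l|\geq R-1}\|u_j\|_{L^p(S_l)}^{p-2}\,\E_j(u_j)\leq CR^{-2/n}.
\]
Hence no mass is lost in the limit. \qed

\subsection{Proof of Proposition \ref{reg}}
\emph{Step 1: resolvents.} Let $L^r_\nu$ and $H^1_\nu$ be the spaces associated with $z^\nu ds\,d\mu$, that is, with the exponents $A+2\nu$. We realize $H_\nu$ in $L^2_\nu$ through its form on $H^1_\nu$. Put $M_\nu^2:=k^2+\beta c_\nu$. Then $e^{-\tau H_\nu}$ is $e^{-M_\nu^2\tau}$ times the product of the heat semigroup on $\R$ and a Markov semigroup on $\Sigma$. Writing $\bar F(s):=\operatorname{ess\,sup}_z|F(s,z)|$, we deduce that $H_\nu^{-1}$ preserves positivity and that
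\begin{equation}\label{conv}
\overline{H_\nu^{-1}F}\leq\frac{e^{-M_\nu|\cdot|}}{2M_\nu}*\bar F .
\end{equation}
By \eqref{slab}, a Sobolev inequality holds with some dimension $N_\nu>2$, where $N_0=D-m$. It implies $\|e^{-\tau H_\nu}\|_{1\to\infty}\leq C\tau^{-N_\nu/2}$ \cite[Theorem 2.4.2]{Da}. Interpolating and integrating in $\tau$, we get
\begin{equation}\label{smooth}
H_\nu^{-1}:L^r_\nu\to L^{r'}_\nu\quad\text{is bounded if}\quad0\leq\frac1r-\frac1{r'}<\frac2{N_\nu}.
\end{equation}

We shall use the following consequence of \eqref{conv}. Suppose that $g$ is bounded and $g=H_\nu^{-1}(\tilde qg+F)$, where $\tilde q$ is bounded and tends uniformly to $0$ as $|s|\to\infty$. If $\bar F\leq Ce^{-\gamma|s|}$ with $0<\gamma<M_\nu$, then
\begin{equation}\label{dec}
\bar g\leq C'e^{-\gamma|s|}.
\end{equation}
Indeed, $|\tilde qg+F|\leq\epsilon\bar g+C_\epsilon e^{-\gamma|s|}$, and the convolution in \eqref{conv} maps $e^{-\gamma|s|}$ to a function below $(M_\nu^2-\gamma^2)^{-1}e^{-\gamma|s|}$. It is enough to take $\epsilon<M_\nu^2-\gamma^2$ and iterate.

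\emph{Step 2: commutation.} Let $\nu'=\nu+e_i+e_j$, and let $F\in L^2_\nu$ be locally Sobolev in $z$ with $\partial_{ij}F\in L^2_{\nu'}$. We claim that
\begin{equation}\label{res}
\partial_{ij}H_\nu^{-1}F=H_{\nu'}^{-1}\partial_{ij}F .
\end{equation}
Let $\mathcal P$ be the space of polynomials in $z$ whose coefficients are Schwartz functions of $s$. It is dense in $L^2_{\nu'}$, and $H_{\nu'}$ maps it onto itself. The adjoint $\partial_{ij}^*$ given by \eqref{ipp} preserves $\mathcal P$, and \eqref{comm} implies $H_\nu\partial_{ij}^*=\partial_{ij}^*H_{\nu'}$ on $\mathcal P$. For $g=H_\nu^{-1}F\in H^1_\nu$ we have $\partial_{ij}g\in L^2_{\nu'}$, and for all $\varphi\in\mathcal P$
\[
\langle\partial_{ij}g,H_{\nu'}\varphi\rangle_{\nu'}=\langle g,H_\nu\partial_{ij}^*\varphi\rangle_\nu=\langle F,\partial_{ij}^*\varphi\rangle_\nu=\langle\partial_{ij}F,\varphi\rangle_{\nu'} .
\]
This proves \eqref{res}.

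\emph{Step 3: bounds on $u$.} We have $u=H_0^{-1}u^{p-1}$ and $\frac{p-2}{p}=\frac2n<\frac2{N_0}$. Starting from $u\in L^p$, finitely many applications of \eqref{smooth} give $u\in L^\infty$. Split $u^{p-1}$ into its restrictions to $\{|s|\leq R\}$ and $\{|s|>R\}$. By \eqref{conv} the first contributes a term which vanishes at infinity. By \eqref{smooth} the second contributes a term which is uniformly small for large $R$. So $\bar u\to0$ at infinity, and \eqref{dec} gives $\bar u\leq Ce^{-\gamma|s|}$ for all $\gamma<k$. Choosing $(p-1)\gamma>k$ and using \eqref{conv} once more, we get $u\leq Ce^{-k|s|}$.

The semigroup on $\Sigma$ is ultracontractive and has a spectral gap. Hence its kernel is at least $\frac12$ for all times $\tau\geq T$, for some $T$. It follows that
\[
u\geq\frac12\Big(\int_T^\infty e^{-k^2\tau-s^2/(4\tau)}\frac{d\tau}{\sqrt{4\pi\tau}}\Big)*\int_\Sigma u^{p-1}d\mu\geq ce^{-k|s|},
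\]
because the integral in brackets is positive and equals $\frac{1}{2k}e^{-k|s|}+O(e^{-s^2/(4T)})$. Classical elliptic regularity now shows that $u$ is smooth in the interior.

\emph{Step 4: derivatives.} Let $\partial^l$ denote a product of $l$ fields $\partial_{ij}$, and let $\nu$ be the sum of the corresponding vectors $e_i+e_j$. We show by induction that
\[
\partial^lu=H_\nu^{-1}\partial^l(u^{p-1})\in H^1_\nu,\qquad\partial^lu=O(u).
\]
Assume this up to order $l$, and let $g=\partial_{ij}\partial^lu$, which belongs to $L^2_{\nu'}$. By the chain rule,
\[
\partial_{ij}\partial^l(u^{p-1})=qg+F,\qquad F=O(u^{p-1})=O(e^{-(k+2)|s|}).
\]
Thus \eqref{res} gives $g=H_{\nu'}^{-1}(qg+F)\in H^1_{\nu'}$. Iterating \eqref{smooth} shows that $g$ is bounded. Since $M_{\nu'}^2\geq k^2+\beta K$, \eqref{dec} gives $g=O(e^{-\gamma|s|})$ for all $\gamma<\min\{\sqrt{k^2+\beta K},k+2\}$. We may take $\gamma>k$, so $g=O(u)$.

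Finally, the differentiated equations express $\partial_s^2\partial^lu$ through derivatives in $z$, and $\partial_s\partial^lu$ is bounded by interpolation on unit intervals. Repeating this, all derivatives of $u$ are $O(e^{-k|s|})$. As $\Sigma$ is convex, $u$ is smooth up to the boundary. \qed

\end{document}
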